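\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}^{1,m}_{\theta,\beta}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title{Change of variable formulas for non-anticipative functionals:\\
the exact range of convergence of Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the change of variable formula of Cont and Fourni\'e holds with ordinary left Riemann sums, in which the functional is evaluated along the path itself. For cadlag paths of finite $p$-variation and functionals with $m$ H\"older continuous vertical derivatives, the answer is an explicit inequality between $p$, $m$ and the H\"older exponents. It is necessary and sufficient along every sequence of subdivisions, and the subdivisions need not contain the jump times. With two Lipschitz derivatives it reads $p<(3+\sqrt5)/2$. For large $p$, about $p\log p$ Lipschitz derivatives are needed. The proof rests on a functional Taylor estimate whose exponent is optimal.
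\end{abstract}
\tableofcontents
\newpage

F\"ollmer \cite{follmer} showed that the It\^o formula is a statement about individual paths. If a cadlag path $x$ has finite quadratic variation along a sequence $\pi_n=(t^n_i)$ of subdivisions of $[0,T]$ and $f$ is of class $C^2$, then the left Riemann sums of $\nabla f(x)$ against $x$ converge, and their limit plays the role of the stochastic integral. Cont and Fourni\'e \cite[Theorems 3 and 4]{CF} extended this to non-anticipative functionals $F$ which are differentiable in the sense of Dupire \cite{dupire}. Their integral, however, is not defined by the Riemann sums
\begin{equation}\label{riemann}
S_n(F,x)=\sum_i\nabla F_{t^n_i}(x)\cdot\big(x(t^n_{i+1})-x(t^n_i)\big),
\end{equation}
but by sums in which the argument of $\nabla F$ is a step approximation of $x$ built from $\pi_n$. They also require the subdivisions to exhaust the jumps of $x$. Chiu and Cont \cite{CC} removed this requirement for functionals that are continuous in a different topology.

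The convergence of \eqref{riemann} itself depends on a Taylor expansion of $F$ along $x$. Ananova and Cont \cite[Section 3]{AC17} proved it for H\"older paths of exponent greater than $(\sqrt{13}-1)/6\approx0.434$, using three vertical derivatives. The first-order estimates of \cite{AC17,ananova,AC26} reach paths of finite $p$-variation for $p<1+\sqrt2$ when $F$ has two Lipschitz vertical derivatives. The estimate of Gao and Li \cite{GL}, applied to $\nabla F$, reaches $p<3$ with three. Bielert \cite{bielert} obtained a formula with compensated sums for all $1/p$-H\"older paths, using about $p^2$ derivatives. All these results concern continuous paths. Related formulas, under other hypotheses, appear in \cite{CP,CGP}. To our knowledge none of these ranges was known to be optimal, or even to be subject to any restriction beyond those for functions of $x(t)$.

We find the exact range. Suppose that $\nabla F,\dots,\nabla^{m-1}F$ are $\theta$-H\"older and $\nabla^mF$ is $\beta$-H\"older in the supremum norm (Definition \ref{def:class}), and fix any sequence $(\pi_n)$. Then \eqref{riemann} converges for all such $F$, and all cadlag $x$ with finite $p$-variation and finite quadratic variation along $(\pi_n)$, \emph{if and only if}
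\begin{equation}\label{condition}
p-1-\beta<\theta\left[\Big(\frac{p}{p-1}\Big)^{m-1}-1\right].
\end{equation}
When \eqref{condition} holds, the limit satisfies the change of variable formula, with no condition linking the subdivisions to the jumps (Theorem \ref{thm:main}). When it fails, even through equality, the sums may be unbounded along a continuous path with zero quadratic variation (Theorem \ref{thm:counter}). In the Lipschitz case $\theta=\beta=1$ the condition is $(p-1)^m<p^{m-1}$:
\begin{center}
\begin{tabular}{c|c|c}
$m$ & reached by earlier estimates & exact range\\ \hline
$2$ & $p<1+\sqrt2\approx2.414$ & $p<(3+\sqrt5)/2\approx2.618$\\
$3$ & $p<3$ & $p<3.147\ldots$\\
large & $m\sim p^2$ & $m\sim p\log p$
\end{tabular}
\end{center}
A function of $x(t)$ needs only about $p$ derivatives for the same expansion, so path dependence has an unavoidable cost.

The idea of replacing $x$ by a simpler path on a short interval and optimizing the accuracy comes from \cite{AC17}. It is used with step paths in \cite{AC26}, and together with Young's inequality in \cite{GL}. We combine it with the sewing argument of Young and Gubinelli \cite{young,gubinelli}. The new ingredient in the upper bound is an induction which carries two estimates at once, one for all paths and a better one for step paths. The counterexamples rest on a separate construction. At the critical exponent it superposes lacunary scales, as does Young's classical example \cite{young}.

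\medskip
\noindent{\bf Notation}\\
We write $D=D([0,T],\R^d)$ for the cadlag paths and $\|\cdot\|$ for the supremum norm. For $x\in D$ we put $x_t=x(\cdot\wedge t)$, $\Delta x(t)=x(t)-x(t-)$ with $\Delta x(0)=0$, and $x_{t-}=x_t-\Delta x(t)1_{[t,T]}$. If $A$ is a symmetric multilinear map, $A\cdot e^l$ is the result of inserting the vector $e$ in $l$ of its arguments. All sequences of subdivisions $\pi_n=(0=t^n_0<\dots<t^n_{k(n)}=T)$ have mesh tending to $0$, and $\Delta^n_ix=x(t^n_{i+1})-x(t^n_i)$.

\section{Non-anticipative functionals and paths of finite $p$-variation}

\subsection{Classes of non-anticipative functionals}

A non-anticipative functional is a family of maps $F_t$, $t\in[0,T]$, from $D$ to a finite-dimensional space, such that $F_t(x)=F_t(x_t)$. Compared with \cite{CF}, we let paths take values in all of $\R^d$ and omit the auxiliary argument $v$. Continuity refers to the distance $|t-s|+\|x_t-y_s\|$ between $(t,x)$ and $(s,y)$. The horizontal derivative is
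$$\DD F_t(x)=\lim_{h\downarrow0}\frac{F_{t+h}(x_t)-F_t(x)}{h},\qquad t<T,$$
and the vertical derivative $\nabla^kF_t(x)$ is the $k$-th derivative at $e=0$ of $e\mapsto F_t(x+e1_{[t,T]})$. We fix $\theta,\beta\in(0,1]$.

\begin{definition}[H\"older functionals]
For $j\ge0$, $\HH^j$ is the set of non-anticipative functionals $G$ with $j$ vertical derivatives and the following property. For every $M$ there is $C$ such that, for all $s,t$ and $\|x\|,\|y\|\le M$,
\begin{align*}
|\nabla^kG_t(x)-\nabla^kG_s(y)|&\le C\big(|t-s|+\|x_t-y_s\|^\theta\big),\qquad 0\le k<j,\\
|\nabla^jG_t(x)-\nabla^jG_s(y)|&\le C\big(|t-s|+\|x_t-y_s\|\big)^\beta .
\end{align*}
\end{definition}

\begin{definition}[The class $\CC$]\label{def:class}
For $m\ge2$, $\CC$ is the set of continuous real-valued non-anticipative functionals $F$ such that
\begin{enumerate}
\item $\DD F$ exists, is bounded on bounded sets of paths, and $\DD F_t$ is continuous for each fixed $t$;
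\item $\nabla F$ exists and belongs to $\HH^{m-1}$.
\end{enumerate}
\end{definition}

These functionals satisfy the hypotheses of \cite[Theorem 4]{CF}. No modulus of continuity is imposed on $F$ or $\DD F$, and the vertical derivatives need not be horizontally differentiable.

\subsection{Controls and quadratic variation}

Let $p>1$. A path $x$ has finite $p$-variation if $\sum_i|x(t_{i+1})-x(t_i)|^p$ is bounded over all subdivisions of $[0,T]$.

\begin{definition}[Controls and step paths]
A \emph{control} for $x$ on $[s,t]$ is a right-continuous function $V$ such that
$$|x(b)-x(a)|^p+(b-a)\le w(a,b):=V(b)-V(a),\qquad s\le a\le b\le t.$$
We call $x$ a \emph{$\delta$-step path} for $V$ if there is a grid $s=u_0<\dots<u_N=t$ such that, for each $i$, $x$ is constant on $[u_i,u_{i+1})$ and $w(u_i,u_{i+1})\ge\delta^p$.
\end{definition}

Every $x\in D$ of finite $p$-variation has a control on $[0,T]$. Indeed, extend $x$ as a constant after $T$, and let $v(t)$ be the supremum of the sums above over subdivisions of $[0,t]$. Then $|x(b+h)-x(a+h)|^p\le v(b+h)-v(a+h)$, and letting $h\downarrow0$ shows that $V(t)=v(t+)+t$ is a control.

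\begin{definition}[Quadratic variation \cite{follmer}]
A scalar cadlag path $f$ has finite quadratic variation along $(\pi_n)$ if the measures $\xi^n=\sum_i(\Delta^n_if)^2\delta_{t^n_i}$ converge weakly on $[0,T]$ to a finite measure $\xi$ with $\xi(\{t\})=\Delta f(t)^2$ for all $t$. We then put $[f](t)=\xi([0,t])$. A path $x\in D$ has this property if its coordinates and their pairwise sums do. The matrix $[x]$ is defined by polarization, and $[x]^c$ is its continuous part.
\end{definition}

\subsection{The exponents}

For $j\ge1$ put
\begin{equation}
\kappa_j=\frac{p-1-\beta+\theta}{\theta}\Big(1-\frac1p\Big)^{j-1}.
\end{equation}
Condition \eqref{condition} says that $\kappa_m<1$. Note that $\theta\kappa_1\le p$. If $\kappa_1>0$, the sequence $(\kappa_j)$ decreases, and Bernoulli's inequality $1-l/p\le(1-1/p)^l$ gives
\begin{equation}\label{bernoulli}
\kappa_i(1-l/p)\le\kappa_{i+l},\qquad\qquad p-j-\beta\le\theta(\kappa_j-1).
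\end{equation}
The second inequality follows from $\theta\kappa_j\ge\theta\kappa_1(1-(j-1)/p)\ge\theta\kappa_1-(j-1)$.

\section{Pathwise Taylor expansions}

If $G$ has $j$ vertical derivatives, we write
$$R^G_{s,t}(x)=G_t(x)-\sum_{l=0}^j\frac1{l!}\nabla^lG_s(x)\cdot(x(t)-x(s))^l.$$
The remainder $R^{\nabla^lG}$ is always taken at order $j-l$. In this section $\|x\|\le M$ and $V$ is a control for $x$ on $[s,t]$ with $w(s,t)\le M$. Constants depend only on the functional, the exponents and $M$, which is arbitrary.

\begin{lemma}\label{lem:basic}
Let $j\ge1$ and $\nabla G\in\HH^{j-1}$. For $s\le a\le b\le c\le t$,
\begin{gather}
R^G_{a,c}(x)-R^G_{a,b}(x)-R^G_{b,c}(x)=\sum_{l=1}^j\frac1{l!}R^{\nabla^lG}_{a,b}(x)\cdot(x(c)-x(b))^l,\label{defect}\\
|R^{\nabla^jG}_{a,b}(x)|\le Cw(a,b)^{\beta/p}.\label{top}
\end{gather}
If $x$ is constant on $[a,b)$, then
\begin{equation}\label{onestep}
\big|R^G_{a,b}(x)-\big(G_b(x_a)-G_a(x)\big)\big|\le C\big(w(a,b)^{1+1/p}+w(a,b)^{(j+\beta)/p}\big).
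\end{equation}
\end{lemma}

\begin{proof}
Let $P_a(z)=\sum_{l\le j}\frac1{l!}\nabla^lG_a(x)\cdot(z-x(a))^l$. The $l$-th derivative of $P_b-P_a$ at $x(b)$ is $R^{\nabla^lG}_{a,b}(x)$, and $R^G_{a,c}(x)-R^G_{b,c}(x)=(P_b-P_a)(x(c))$. Expanding this polynomial at $x(b)$ gives \eqref{defect}. The bound \eqref{top} follows from $\|x_b-x_a\|\le w(a,b)^{1/p}$.

If $x$ is constant on $[a,b)$, then $x_b=x_a+e1_{[b,T]}$ with $e=x(b)-x(a)$. By Taylor's formula,
$$G_b(x)=\sum_{l=0}^j\frac1{l!}\nabla^lG_b(x_a)\cdot e^l+O(|e|^{j+\beta}).$$
The difference $\nabla^lG_b(x_a)-\nabla^lG_a(x)$ is $O(b-a)$ for $1\le l<j$ and $O((b-a)^\beta)$ for $l=j$. This gives \eqref{onestep}.
\end{proof}

\begin{theorem}[Taylor estimate for H\"older functionals]\label{thm:taylor}
Let $j\ge1$, $\kappa_j>1$ and $G\in\HH^j$. Then
\begin{equation}\label{A}
|R^G_{s,t}(x)|\le Cw(s,t)^{1/\kappa_j}.
\end{equation}
If $x$ is a $\delta$-step path for $V$, with $0<\delta\le1$, then also
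\begin{equation}\label{B}
|R^G_{s,t}(x)|\le Cw(s,t)\,\delta^{\theta(1-\kappa_j)}.
\end{equation}
\end{theorem}

\begin{remark}
The exponent in \eqref{A} is optimal (Proposition \ref{prop:optimal}). For $\theta=\beta=1$ it equals $p^{j-1}/(p-1)^j$. The exponents in \cite{bielert} and \cite{AC26} are $(p+j)/p^2$ and $(jp+1)/(p(jp-j+1))$ respectively. For $j=2$ our exponent is at least $2/p$ exactly when $p\le2+\sqrt2$. The first-order remainder bound $Cw^{2/p}$, proved in \cite{GL} for $2\le p<3$, therefore persists up to $p=2+\sqrt2$ and no further.
\end{remark}

\begin{proof}
We prove \eqref{A} and \eqref{B} together by induction on $j$. Assume both for the orders $1\le i<j$; this is no assumption when $j=1$. Note that $\kappa_i>\kappa_j>1$ and $\nabla^{j-i}G\in\HH^i$.

\emph{Step paths.} Let $x$ be a $\delta$-step path. It remains one between any two grid points. By Lemma \ref{lem:basic} and the induction hypothesis, $R^G(x)$ satisfies the assumptions of Lemma \ref{lem:split} (Appendix \ref{app:split}) on the grid, with
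$$\omega(z)=C\Big(z+z^{(j+\beta)/p}+\sum_{l=1}^{j-1}z^{l/p}\min\big\{z^{1/\kappa_{j-l}},\ z\,\delta^{\theta(1-\kappa_{j-l})}\big\}\Big).$$
So it suffices to bound the sum of $\omega(z)/z$ over $z\in2^{\mathbb Z}\cap[\delta^p,2M]$ by $C\delta^{\theta(1-\kappa_j)}$. For real $\sigma$ and $0<a\le1$, the sum of $z^\sigma$ over $z\in2^{\mathbb Z}\cap[a,2M]$ is at most $C(1+|\log a|+a^\sigma)$. The first two terms of $\omega$ therefore contribute at most
$$C\big(1+|\log\delta|+\delta^{j+\beta-p}\big).$$
For the $l$-th term of the sum put $i=j-l$ and $z_*=\delta^{\theta\kappa_i}$. Use the second entry of the minimum for $z\le z_*$ and the first for $z>z_*$. The contribution is at most
$$C\big(z_*^{l/p}\delta^{\theta(1-\kappa_i)}+1+|\log\delta|+z_*^{l/p+1/\kappa_i-1}\big)\le C\big(1+|\log\delta|+\delta^{\theta(1-\kappa_i(1-l/p))}\big).$$
By \eqref{bernoulli} and $\kappa_j>1$, all these quantities are at most $C\delta^{\theta(1-\kappa_j)}$. This proves \eqref{B}.

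\emph{General paths.} Put $w=w(s,t)$. Since $R^G$ is bounded, we may assume $0<w\le1$. Define $\delta$ by $\delta^\theta=w^{1/\kappa_j}$. As $\theta\kappa_j\le p$, we have $\delta^p\le w$. Lemma \ref{lem:step} gives a $\delta$-step path $y$ with $y_s=x_s$, $y(t)=x(t)$ and $\|y-x\|\le\delta$, whose control increases by at most $2w$. Then $R^G_{s,t}(x)-R^G_{s,t}(y)=G_t(x)-G_t(y)$, so by \eqref{B}
$$|R^G_{s,t}(x)|\le C\delta^\theta+Cw\,\delta^{\theta(1-\kappa_j)}=2Cw^{1/\kappa_j}.\qedhere$$
\end{proof}

Once the exponent passes $1$, the remainder becomes summable.

\begin{proposition}\label{prop:summable}
Let $m\ge2$ and $\kappa_m<1<\kappa_{m-1}$. There is $\eta>0$ such that, for $F\in\CC$,
$$\Big|R^F_{s,t}(x)-\int_s^t\DD F_u(x)\,du\Big|\le Cw(s,t)^{1+\eta}.$$
\end{proposition}

\begin{proof}
First let $x$ be a $\delta$-step path, and put $\widetilde R_{a,b}=R^F_{a,b}(x)-\int_a^b\DD F_u(x)du$. The function $u\mapsto F_u(x_a)$ is continuous on $[a,T]$ with a bounded right derivative, so it is the integral of that derivative. For consecutive grid points this gives $F_b(x_a)-F_a(x)=\int_a^b\DD F_u(x)du$. By Lemma \ref{lem:basic}, and \eqref{A} applied to $\nabla^lF\in\HH^{m-l}$, Lemma \ref{lem:split} applies to $\widetilde R$ with
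$$\omega(z)=C\Big(z^{1+1/p}+z^{(m+\beta)/p}+\sum_{l=1}^{m-1}z^{l/p+1/\kappa_{m-l}}\Big).$$
By \eqref{bernoulli} and $\kappa_m<1$, we have $m+\beta>p$ and $1-l/p<1/\kappa_{m-l}$. So all exponents in $\omega$ exceed $1$. Let $1+\eta$ be the smallest. Then $|\widetilde R_{s,t}|\le Cw(s,t)^{1+\eta}$, with $C$ independent of $\delta$.

For general $x$, apply this to the approximations $y$ of Lemma \ref{lem:step} and let $\delta\to0$. Then $F_t(y)\to F_t(x)$, and $\DD F_u(y)\to\DD F_u(x)$ boundedly for each $u$. This proves the estimate, and also shows that $u\mapsto\DD F_u(x)$ is measurable.
\end{proof}

\section{Change of variable formula for functionals of a cadlag path}

For $k\ge1$ denote the jump remainder of order $k$ by
$$J_k(t)=F_t(x)-\sum_{l=0}^k\frac1{l!}\nabla^lF_t(x_{t-})\cdot\Delta x(t)^l.$$

\begin{theorem}[Change of variable formula with ordinary Riemann sums]\label{thm:main}
Let $m\ge2$ and $p>1$ satisfy \eqref{condition}. Let $F\in\CC$, let $x\in D$ have finite $p$-variation, and let $(\pi_n)$ be any sequence of subdivisions.
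\begin{enumerate}
\item The limit below exists, the series converges absolutely, and
\begin{equation}\label{compensated}
F_T(x)-F_0(x)=\int_0^T\DD F_t(x)\,dt+\lim_{n\to\infty}\sum_i\sum_{l=1}^m\frac1{l!}\nabla^lF_{t^n_i}(x)\cdot(\Delta^n_ix)^l+\sum_{0<t\le T}J_m(t).
\end{equation}
\item If $x$ has finite quadratic variation along $(\pi_n)$, the Riemann sums \eqref{riemann} converge. Denoting their limit by $\int_0^T\nabla F_t(x_{t-})\,d^\pi x$,
\begin{multline}\label{ito}
F_T(x)-F_0(x)=\int_0^T\DD F_t(x)\,dt+\int_0^T\nabla F_t(x_{t-})\,d^\pi x+\frac12\int_0^T{\rm tr}\big(\nabla^2F_t(x_{t-})\,d[x]^c(t)\big)\\
+\sum_{0<t\le T}\big[F_t(x)-F_t(x_{t-})-\nabla F_t(x_{t-})\cdot\Delta x(t)\big],
\end{multline}
and the series converges absolutely.
\end{enumerate}
\end{theorem}

\begin{remark}
If the subdivisions exhaust the jumps of $x$, comparison of \eqref{ito} with \cite[Theorem 4]{CF} shows that the two integrals coincide. The limit in \eqref{compensated} does not depend on $(\pi_n)$.
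\end{remark}

\begin{proof}
As a function of $p$, $\kappa_m$ is continuous and tends to infinity. At its first passage through $1$ after the given value of $p$, we have $\kappa_{m-1}>1$. Increasing $p$ preserves finite $p$-variation, so we may assume $\kappa_m<1<\kappa_{m-1}$. Let $V$ be a control for $x$ on $[0,T]$, and put
$$r^n_i=R^F_{t^n_i,t^n_{i+1}}(x)-\int_{t^n_i}^{t^n_{i+1}}\DD F_u(x)\,du.$$
Formula \eqref{compensated} states that $\sum_ir^n_i\to\sum_tJ_m(t)$.

Fix $u\in(0,T]$ and let $i=i(n,u)$ be the index with $t^n_i<u\le t^n_{i+1}$. Then $x_{t^n_i}\to x_{u-}$ and $x_{t^n_{i+1}}\to x_u$ uniformly. By continuity of $F$ and its vertical derivatives, $r^n_i\to J_m(u)$. Also $w(t^n_i,t^n_{i+1})\to\Delta V(u)$. Proposition \ref{prop:summable} gives $|J_m(u)|\le C\Delta V(u)^{1+\eta}$, so the series converges absolutely.

For $\epsilon>0$ let $Z_\epsilon$ be the finite set on which $\Delta V\ge\epsilon$. For large $n$, each interval $(t^n_i,t^n_{i+1}]$ contains at most one point of $Z_\epsilon$. By compactness, those which contain none satisfy $w(t^n_i,t^n_{i+1})\le2\epsilon$ for large $n$. Their total contribution to $\sum_i|r^n_i|$ is at most $C\epsilon^\eta w(0,T)$. The remaining terms converge to $\sum_{u\in Z_\epsilon}J_m(u)$. Letting $\epsilon\to0$ proves the first assertion.

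Now assume finite quadratic variation. Then $\sum_i|\Delta^n_ix|^2$ is bounded in $n$, and $\sum_t|\Delta x(t)|^2<\infty$. For $l\ge3$, the intervals that avoid $Z_\epsilon$ contribute $O(\epsilon^{1/p})$ to $\sum_i|\Delta^n_ix|^l$. The same splitting therefore gives
$$\sum_i\nabla^lF_{t^n_i}(x)\cdot(\Delta^n_ix)^l\longrightarrow\sum_t\nabla^lF_t(x_{t-})\cdot\Delta x(t)^l.$$
The function $t\mapsto\nabla^2F_t(x)$ is cadlag with left limits $\nabla^2F_t(x_{t-})$. By Lemma \ref{lem:quadratic} and polarization,
$$\sum_i\nabla^2F_{t^n_i}(x)\cdot(\Delta^n_ix)^2\longrightarrow\int_0^T{\rm tr}\big(\nabla^2F_t(x_{t-})\,d[x]^c(t)\big)+\sum_t\nabla^2F_t(x_{t-})\cdot\Delta x(t)^2.$$
All these series converge absolutely. Substituting in \eqref{compensated} shows that the term $l=1$ converges, and turns $J_m$ into $J_1$. This is \eqref{ito}.
\end{proof}

\section{Divergence of Riemann sums outside the admissible range}

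In this section $d=1$ and $T=1$, which is no restriction.

\begin{theorem}[Necessity of condition \eqref{condition}]\label{thm:counter}
Let $m\ge2$ and $p>1$, and suppose that \eqref{condition} fails, that is, $\kappa_m\ge1$.
\begin{enumerate}
\item There are $F\in\CC$ with $\DD F=0$, a $1/p$-H\"older path $x$ and a refining sequence $(\pi_n)$, such that $[x]=0$ along $(\pi_n)$ and $S_n(F,x)\to-\infty$.
\item For every sequence of subdivisions $(\pi_n)$, there are $F\in\CC$ with $\DD F=0$ and a continuous path $x$ of finite $p$-variation, such that $[x]=0$ along $(\pi_n)$ and $\liminf_nS_n(F,x)=-\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $[x]=0$, the compensated sums in \eqref{compensated} diverge too, so both parts of Theorem \ref{thm:main} are sharp. For any $p>1$, condition \eqref{condition} fails if $\beta<p-1$ and $\theta$ is small. Under the hypotheses of \cite[Theorem 4]{CF} alone, the sums \eqref{riemann} can thus diverge along H\"older paths of exponent arbitrarily close to $1$.
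\end{remark}

We shall build closed pieces of path along which $F$ gains or loses much more than their duration. A subdivision that steps over the gains and resolves the losses then has a large negative Riemann sum. Since $\kappa_m\ge1$ implies $\kappa_1>1$, we have $p>1+\beta$. This is all that Sections \ref{sec:cycles} and \ref{sec:functional} require.

\subsection{Cycles}\label{sec:cycles}

Fix $\lambda,c\in(0,1]$. The \emph{scale} $\delta>0$ is always assumed small enough in terms of $\lambda$, $c$ and the exponents. Constants, including those implicit in $\asymp$, do not depend on $\lambda,c,\delta$. H\"older constants of paths refer to the exponent $1/p$. Choose a smooth function $\phi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put
$$A=(c\delta)^{1+\beta},\qquad P_1(u)=A(u-2\delta)^{m-1},\qquad\phi_1(u)=\phi\Big(\frac{u-2\delta}{c\delta}\Big).$$

A \emph{cycle of level $1$}, with site $g\in\R$ and sign $\sigma=\pm1$, is the following piecewise linear path. It starts at $g$ and goes successively to $g+(2-c)\delta$, $g+(2+c)\delta$ and $g+4\delta$, taking times $\delta^p$, $(c\delta)^p$ and $\delta^p$. It then returns in the same way. Its duration is $T_1=(4+2c^p)\delta^p$, and its \emph{gate} is the interval $[g+(2-c)\delta,\,g+(2+c)\delta]$. It carries two \emph{marks} $(\tau,z,h)$, each consisting of a time, the position at that time, and a function:
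\begin{itemize}
\item $\tau$ is the starting time, $z=g$, and $h(u)=\sigma\,(P_1\phi_1)(u-g)$;
\item $\tau$ is the middle time, $z=g+4\delta$, and $h(u)=\sigma\,(P_1(1-\phi_1))(u-g)$.
\end{itemize}
In both cases $h$ vanishes on $[z-\delta,z+\delta]$. For bounded $u$ and $g$,
\begin{equation}\label{hbounds}
|h^{(k)}|\le CA\quad(0\le k<m),\qquad|h^{(m)}|\le C(c\delta)^\beta,\qquad|h^{(m+1)}|\le C(c\delta)^{\beta-1},
\end{equation}
and $h^{(m)}$ vanishes outside the gate.

Put $n_1=\lfloor\lambda\delta^\theta/A\rfloor$ and, for $1\le i<m$,
$$\rho_{i+1}=(n_iT_i)^{1/p},\qquad T_{i+1}=4n_iT_i,\qquad n_{i+1}=\lfloor1/\rho_{i+1}\rfloor.$$
A \emph{cycle of level $i+1$} with site $g$ and sign $\sigma$ consists of four parts, each of duration $n_iT_i$:
\begin{enumerate}
\item $n_i$ cycles of level $i$ with site $g$ and sign $\sigma$;
\item a linear move to $g+\rho_{i+1}$;
\item $n_i$ cycles of level $i$ with site $g+\rho_{i+1}$ and sign $-\sigma$;
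\item a linear move back to $g$.
\end{enumerate}
It inherits the marks and gates of the cycles it contains. As $\delta\to0$, we have $n_1\to\infty$ and
\begin{equation}\label{scales}
\rho_2^p\asymp\lambda c^{-1-\beta}\delta^{\theta\kappa_1},\qquad\rho_{i+1}^p\asymp\rho_i^{p-1}\quad(i\ge2).
\end{equation}
Hence each of the ratios $\delta/\rho_2$ and $\rho_i/\rho_{i+1}$ tends to $0$, and so does $\rho_m$.

The functions $h$ of the marks of a level $i$ cycle add up to $\sigma P_i(\cdot-g)$, where
$$P_{i+1}(u)=n_i\big(P_i(u)-P_i(u-\rho_{i+1})\big).$$
Thus $P_i$ has degree $m-i$, and equals $\prod_{l<i}n_l\rho_{l+1}$ times an average of small translates of $P_1^{(i-1)}$. Since $n_1A\le\lambda\delta^\theta$ and $n_l\rho_l\le1$,
\begin{equation}\label{Pbounds}
\text{the coefficients of $n_iP_i$ are bounded by $C\lambda\delta^\theta$ for $i<m$.}
\end{equation}
The last polynomial $P_m$ is the positive constant
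$$\gamma=(m-1)!\,A\prod_{l<m}n_l\rho_{l+1}\asymp\lambda\delta^\theta\rho_m.$$
Put $b=(1-1/p)^{m-1}$. Since $T_m=4\rho_m^p$ and $\rho_m^{p-1}\asymp(\rho_2^p)^b$, we get from \eqref{scales}
\begin{equation}\label{rate}
\gamma/T_m\asymp\lambda^{1-b}\,c^{(1+\beta)b}\,\delta^{\theta(1-\kappa_m)}.
\end{equation}

\begin{lemma}\label{lem:geometry}
As $\delta\to0$, the duration and the diameter of a level $m$ cycle tend to $0$. For small $\delta$ the cycle spends at most a fraction $c^p$ of its time in its gates. Any concatenation of such cycles and of constant stretches, all at the same site, has H\"older constant at most $C_0$, where $C_0$ depends only on $m$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{scales}. A level $1$ cycle spends at most a fraction $c^p/2$ of its time in its own gate. It meets none of the other $2^{m-1}-1$ gates, because distinct sites are at least $\rho_2/2$ apart. A linear move between sites spends a fraction $O(\delta/\rho_2)$ of its time in gates. This gives the second assertion.

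Every linear piece has H\"older constant at most $2$. Concatenating any number of closed paths with a common base point at most doubles a common bound on their H\"older constants. So if $H$ is a bound at level $i$, then $4H+2$ is a bound at level $i+1$, and the last assertion follows.
\end{proof}

\subsection{The functional attached to a family of cycles}\label{sec:functional}

A \emph{family} is a finite sequence of level $m$ cycles with the same parameters $\lambda,c,\delta$, placed on successive non-overlapping subintervals of $[0,1]$. Their signs $\sigma_1,\sigma_2,\dots$ are arbitrary, and their sites lie in $[-C_0-1,C_0+1]$. Let $(\tau_q,z_q,h_q)$ be all the marks, in chronological order.

A \emph{block of level $i$} is the set of indices of the marks of one level $i$ cycle. Blocks of level $0$ are single indices. Let $q(i)$ be the first index of the level $i$ block containing $q$. Put $a_i=2^{-i-1}$ for $-1\le i\le m$. For $0\le i\le m$ choose a non-increasing $C^1$ function $\psi_i$ equal to $1$ on $(-\infty,a_i]$ and to $0$ on $[a_{i-1},\infty)$. For a path $y$ define
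\begin{equation}\label{Phi}
r_q(y)=\frac1\delta\max_{q'\le q}|y(\tau_{q'})-z_{q'}|,\qquad W_q=\prod_{i=0}^m\psi_i(r_{q(i)}),\qquad\Phi_t(y)=\sum_{q:\,\tau_q<t}W_q(y)\,h_q(y(t)).
\end{equation}
The transition zones of the $\psi_i$ do not overlap. This is what makes the following bounds independent of the number of cycles.

\begin{lemma}\label{lem:Phi}
The functional $\Phi$ is non-anticipative and continuous, and $\nabla^k\Phi_t(y_s)=\nabla^k\Phi_s(y)$ for all $k\ge0$ and $s\le t$. For $\|y\|,\|y'\|\le M$,
\begin{align}
|\nabla^k\Phi_t(y)-\nabla^k\Phi_t(y')|&\le C\lambda\|y-y'\|^\theta,\qquad1\le k<m,\label{Phi1}\\
|\nabla^m\Phi_t(y)-\nabla^m\Phi_t(y')|&\le C\|y-y'\|^\beta,\label{Phi2}\\
|\Phi_t(y)|&\le C\lambda+\gamma\max_N|\sigma_1+\dots+\sigma_N|,\label{Phi3}
\end{align}
where $C$ depends only on $M$ and the exponents. Moreover $\nabla^m\Phi_t(y)=0$ unless $y(t)$ lies in a gate of the family. All this remains true if the times $\tau_q$ are replaced by any other increasing sequence.
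\end{lemma}

\begin{proof}
For $\tau_q<t$, the weight $W_q$ is unaffected by a vertical perturbation at $t$. Hence
$$\nabla^k\Phi_t(y)=\sum_{\tau_q<t}W_q(y)h_q^{(k)}(y(t)),$$
which gives the assertion about gates. If $s\le\tau_q<t$ and $W_q(y_s)\ne0$, the factor $\psi_0(r_q)$ forces $|y(s)-z_q|<\delta$, so $h_q$ vanishes near $y(s)$. Therefore $\nabla^k\Phi_t(y_s)=\nabla^k\Phi_s(y)$. Since $\Phi_t$ is Lipschitz on bounded sets, uniformly in $t$, continuity follows.

Fix $t$. Regard $W_q$ as a $C^1$ function of the vector $r=(r_q)$, and put $H(r,u)=\sum_{\tau_q<t}W_q(r)h_q(u)$. A dot denotes the derivative in a direction $\dot r$, and $|\dot r|=\max_q|\dot r_q|$. Clearly $|\dot W_q|\le C|\dot r|$.

Let $r$ be non-decreasing, so that $W_q$ is non-increasing in $q$. If $W_q=0$, then $\dot W_q=0$, because $W_q\ge0$ everywhere. Let $q^*$ be the last index with $\tau_q<t$ and $W_q>0$; if there is none, then $H=\dot H=0$. Put $q^*(m+1)=1$. Split $\{1,\dots,q^*\}$ into $\{q^*\}$ and, for $0\le i\le m$, the level $i$ blocks that make up $[q^*(i+1),q^*(i))$. There is at most one such block of level $0$, and there are at most $2n_i$ of level $i$ for $1\le i<m$.

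Let $B$ be one of these blocks, of level $i$, and let $q\in B$. Since $W_{q^*}>0$, we have $r_{q^*(i)}<a_{i-1}$. For $i'<i$ it follows that $r_{q(i')}<a_{i'}$, so $\psi_{i'}=1$ near $r_{q(i')}$. For $i'\ge i$, the index $q(i')$ is the same for all $q\in B$. Hence \emph{$W_q$ and $\dot W_q$ are constant on $B$}.

It follows that $H(r,\cdot)$ and $\dot H(r,\cdot)$ are linear combinations of at most two functions $h_q$, at most $2n_i$ translates of $P_i$ for each $1\le i<m$, and constants $\pm\gamma$. The coefficients are bounded by $1$ for $H$ and by $C|\dot r|$ for $\dot H$. Put
$$\mu_k=\lambda\delta^\theta\quad(1\le k<m),\qquad\mu_m=(c\delta)^\beta,\qquad\mu_{m+1}=(c\delta)^{\beta-1}.$$
By \eqref{hbounds} and \eqref{Pbounds}, for $|u|\le M$ and $1\le k\le m+1$,
$$|\partial_u^kH|\le C\mu_k,\qquad|\partial_u^k\dot H|\le C\mu_k|\dot r|.$$
Non-decreasing vectors form a convex set, and $|r_q(y)-r_q(y')|\le\|y-y'\|/\delta$. Hence, for $1\le k\le m$,
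$$|\nabla^k\Phi_t(y)-\nabla^k\Phi_t(y')|\le C\min\big\{\mu_k,\ (\mu_k/\delta+\mu_{k+1})\|y-y'\|\big\}.$$
For $k<m$ and small $\delta$ we have $\mu_{k+1}\le\lambda\le\mu_k/\delta$. The right side is then at most $C\lambda\min\{\delta^\theta,\delta^{\theta-1}\|y-y'\|\}$, which gives \eqref{Phi1}. For $k=m$ we have $\mu_m/\delta\le\mu_{m+1}$, which gives \eqref{Phi2} in the same way.

Finally, the blocks of level $m$ contribute to $\Phi_t(y)$ a sum of terms $\gamma\sigma_1,\gamma\sigma_2,\dots$ with non-increasing weights in $[0,1]$. The other terms contribute $O(\lambda\delta^\theta)$. Summation by parts gives \eqref{Phi3}. Only the order of the times $\tau_q$ has been used.
\end{proof}

We say that a path $x$ \emph{follows} the family if $|x(\tau_q)-z_q|\le a_m\delta$ for all $q$. Then every $W_q(x)$ equals $1$, so
\begin{equation}\label{follow}
\nabla^k\Phi_t(x)=\sum_{\tau_q<t}h_q^{(k)}(x(t)),
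\end{equation}
and $h_q$ vanishes near $x(\tau_q)$. If $t$ is not interior to the time interval of one of the level $m$ cycles, then $\Phi_t(x)$ is $\gamma$ times the sum of the signs of the completed ones, and $\nabla\Phi_t(x)=0$. On an interval where $x$ is piecewise linear, \eqref{follow} shows that $t\mapsto\nabla^k\Phi_t(x)$ is continuous and that
\begin{equation}\label{chain}
d\,\nabla^k\Phi_t(x)=\nabla^{k+1}\Phi_t(x)\,dx(t).
\end{equation}

\subsection{Superposition of scales}

When $\kappa_m=1$, the rate \eqref{rate} stays bounded as $\delta\to0$. We make it large by running $K$ scales at the same time.

\begin{lemma}\label{lem:super}
Let $K\ge1$ be an integer, $0<\ell\le1$, $\lambda=1/K$ and $c=(2K)^{-1/p}$. There are $K$ families in $[0,\ell]$, with scales $\delta_1,\dots,\delta_K$, and a piecewise linear path $f$ on $[0,\ell]$, such that
\begin{enumerate}
\item $f(0)=f(\ell)=0$, and $f$ has H\"older constant at most $C_0+1$;
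\item $f$ follows each of the families;
\item gates belonging to different families are disjoint;
\item in each family, the level $m$ cycles have total duration at least $\ell/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the families in turn, together with piecewise linear paths $f_k$ vanishing at $0$ and $\ell$, starting from $f_0=0$. Let $\Gamma_k$ be the union of the gates of the first $k$ families, and let $\ell_k$ be the measure of $\{t:f_k(t)\notin\Gamma_k\}$. We maintain that $\ell_k\ge(1-c^p)^{2k}\ell$ and that $f_k$ has H\"older constant at most $C_0+k/K$.

Given $f_{k-1}$, cut $[0,\ell]$ into $N$ equal cells. Let $\tilde f$ agree with $f_{k-1}$ at the ends of the cells, be constant on the first fraction $1-\epsilon$ of each cell, and be linear on the rest. For fixed $\epsilon$ and $N\to\infty$, the paths $\tilde f$ have bounded Lipschitz constants and converge uniformly to $f_{k-1}$. They therefore converge in the $1/p$-H\"older norm.

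Call one of these $N$ intervals of constancy \emph{free} if the value of $\tilde f$ on it is not in $\Gamma_{k-1}$. The set $\{f_{k-1}\notin\Gamma_{k-1}\}$ is a finite union of intervals, so the total length of the free intervals tends to $(1-\epsilon)\ell_{k-1}$. Fix $\epsilon$, then $N$, so that this length exceeds $(1-c^p)\ell_{k-1}$ and the H\"older constant of $\tilde f$ is less than $C_0+k/K$.

On each free interval, replace $\tilde f$ by as many consecutive level $m$ cycles of scale $\delta_k$ as will fit, taking the value of $\tilde f$ as their site. This defines $f_k$ and the $k$-th family. For small $\delta_k$, the cycles have total duration at least $(1-c^p)\ell_{k-1}$. There are finitely many sites, all outside the closed set $\Gamma_{k-1}$. So for small $\delta_k$ a cycle meets neither $\Gamma_{k-1}$ nor the gates of the cycles with other sites. Hence the new gates avoid $\Gamma_{k-1}$, and Lemma \ref{lem:geometry} gives $\ell_k\ge(1-c^p)^2\ell_{k-1}$.

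The difference $f_k-\tilde f$ has H\"older constant at most $C_0$, and tends uniformly to $0$ with $\delta_k$. Let $\Lambda$ and $H$ be the Lipschitz and H\"older constants of $\tilde f$. Treating time increments below and above $\eta$ separately, we see that the H\"older constant of $f_k$ is at most
$$\max\big\{C_0+\Lambda\eta^{1-1/p},\ H+2\|f_k-\tilde f\|\,\eta^{-1/p}\big\}.$$
This is at most $C_0+k/K$ if we take $\eta$ small and then $\delta_k$ small.

In these choices we may also require $\|f_k-f_{k-1}\|\le2^{-k}a_m\delta_j$ for all $j<k$. Then $f=f_K$ satisfies $\|f-f_j\|\le a_m\delta_j$, so it follows every family. The last assertion holds because $(1-c^p)^{2K}\ge1/4$.
\end{proof}

Let the $k$-th family have $N_k$ cycles of level $m$, with constant $\gamma=\gamma_k$. If $\kappa_m\ge1$, then \eqref{rate} and the last assertion of the lemma give
\begin{equation}\label{gain}
\mathcal G:=\sum_{k=1}^KN_k\gamma_k\ \ge\ c_1\,\ell K^\nu,\qquad\nu=b\Big(1-\frac{1+\beta}p\Big)>0,
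\end{equation}
where $c_1>0$ depends only on the exponents.

\subsection{Proof of Theorem \ref{thm:counter}}

\emph{The path and the functional.} For $n\ge1$ let $I_n=[1-2^{1-n},1-2^{-n}]$. Choose $K$ with $c_1K^\nu4^{-n}\ge2n$. Then choose an integer $L$ so large that $\ell=2^{-n}/(2L)$ satisfies $c_1\ell K^\nu\le1$. Cut $I_n$ into $2L$ \emph{periods} of length $\ell$, alternately called positive and negative. On each of them let $x$ be a time translate of the path $f$ of Lemma \ref{lem:super}, and put $x(1)=0$. Then $x$ is $1/p$-H\"older on $[0,1]$, with constant at most $2(C_0+1)$.

For $k\le K$, translate the $k$-th family to every period of $I_n$, and give each level $m$ cycle the sign of its period. These translates together form a single family, which $x$ follows. Let $\Phi^k$ be its functional, and put
$$F^n=2^{-n}\,\frac{c_1\ell K^\nu}{\mathcal G}\sum_{k=1}^K\Phi^k,\qquad F=\sum_{n\ge1}F^n.$$
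The fraction is at most $1$ by \eqref{gain}. On a bounded set of paths, Lemma \ref{lem:Phi} gives the following bounds.
\begin{itemize}
\item Since $K\lambda=1$, \eqref{Phi1} shows that $\nabla F^n,\dots,\nabla^{m-1}F^n$ are $\theta$-H\"older with constant $C2^{-n}$.
\item Since the families have disjoint gates, at most one $\nabla^m\Phi^k_t(y)$ is non-zero for each $y$. So \eqref{Phi2} shows that $\nabla^mF^n$ is $\beta$-H\"older with constant $C2^{-n}$.
\item The partial sums of the signs in the $k$-th family lie in $[0,N_k]$. So \eqref{Phi3} gives $|F^n|\le C2^{-n}$.
\end{itemize}
All these functionals vanish at the zero path and are invariant under horizontal extension. The series for $F$ and its first $m$ vertical derivatives thus converge uniformly on bounded sets. Hence $F\in\CC$ and $\DD F=0$.

Along $x$, both $F^n$ and $\nabla F^n$ vanish outside the interior of $I_n$. On each period $E$, the path $x$ is piecewise linear and vanishes at the endpoints. By \eqref{chain}, the Stieltjes integral $\mathcal I(E)=\int_E\nabla F_t(x)\,dx(t)$ has a continuous integrand and equals the increment of $F_t(x)$ over $E$. This increment is $\pm2^{-n}c_1\ell K^\nu$, according to the sign of $E$. Therefore
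\begin{equation}\label{periods}
\sum_{E\subset I_n}\mathcal I(E)=0,\qquad\sum_{E\subset I_n,\ E\text{ negative}}\mathcal I(E)\le-n.
\end{equation}

\emph{First assertion.} Let $\pi_n$ contain $1$ and the endpoints of all periods in $I_1,\dots,I_n$. Let it have no point in $(1-2^{-n},1)$, and none in the interior of a positive period of $I_n$. The increments of $x$ over these undivided intervals vanish. On the other periods of $I_1,\dots,I_n$, let $\pi_n$ be a refinement of $\pi_{n-1}$ so fine that its mesh is at most $2^{-n}$, $\sum_i(\Delta^n_ix)^2\le1/n$, and the Riemann sum is within $1$ of the sum of the corresponding $\mathcal I(E)$. Then $[x]=0$, and $S_n(F,x)\le1-n$ by \eqref{periods}.

\emph{Second assertion.} Now let $(\pi_n)$ be given, and write $|y|_n=(\sum_i(\Delta^n_iy)^2)^{1/2}$. List the periods as $E_1,E_2,\dots$, taking $I_1,I_2,\dots$ in turn, and within each $I_k$ the negative periods first. We define a non-decreasing map $\chi$ of each $E_i$ onto itself, and integers $0=M_0<M_1<\cdots$. Write $x^i$ for the path equal to $x\circ\chi$ on $E_i$ and to $0$ elsewhere.

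Given $M_{i-1}$, Lemma \ref{lem:hide} provides a piecewise linear $\chi$ on $E_i$, constant near both endpoints, such that
\begin{equation}\label{hidden}
\chi(\pi_n\cap E_i)\subset\partial E_i\quad(n\le M_{i-1}),\qquad|x^i|_n\le2^{-i}+3\|x^i\|\quad(\text{all }n).
\end{equation}
Since $\chi$ and $x^i$ are Lipschitz on $E_i$, we can then choose $M_i$ so that for all $n\ge M_i$:
\begin{itemize}
\item $|x^i|_n\le2^{-i}$, and $\chi(\pi_n\cap E_i)$ contains both endpoints of $E_i$;
\item the Riemann sum of $(F,x)$ along $\chi(\pi_n\cap E_i)$ is within $2^{-i}$ of $\mathcal I(E_i)$.
\end{itemize}
With $\chi(1)=1$, the map $\chi$ is a continuous non-decreasing surjection of $[0,1]$. So $\tilde x=x\circ\chi=\sum_ix^i$ is continuous and has finite $p$-variation. For $M_{i-1}<n\le M_i$, the paths $x^j$ with $j>i$ vanish on $\pi_n$, whence
$$|\tilde x|_n\le\sum_{j<i}|x^j|_n+2^{-i}+3\|x^i\|.$$
In the sum, $|x^j|_n\le2^{-j}$, and $|x^j|_n\to0$ for each fixed $j$. Also $\|x^i\|\to0$. Thus $[\tilde x]=0$ along $(\pi_n)$.

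Define $\tilde F$ in the same way as $F$, replacing each time $\tau_q$ by a preimage under $\chi$. By the last sentence of Lemma \ref{lem:Phi}, $\tilde F\in\CC$ and $\DD\tilde F=0$. By \eqref{follow}, $\nabla\tilde F_t(\tilde x)=\nabla F_{\chi(t)}(x)$, since a term with $\tau_q=\chi(t)$ vanishes. So $S_n(\tilde F,\tilde x)$ is the Riemann sum of $(F,x)$ along $\chi(\pi_n)$.

Take $n=M_i$. By \eqref{hidden}, every interval of $\chi(\pi_n)$ either lies in one of $E_1,\dots,E_i$ or has both endpoints at zeros of $x$. Hence $S_n(\tilde F,\tilde x)\le1+\sum_{j\le i}\mathcal I(E_j)$. When $E_i$ is the last negative period of $I_k$, this is at most $1-k$ by \eqref{periods}. The pair $(\tilde F,\tilde x)$ proves the second assertion.\qed

\subsection{Optimality of the Taylor estimate}

The earlier estimates recalled in the introduction also assume a modulus of continuity for $F$ itself. This does not move the threshold.

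\begin{proposition}\label{prop:optimal}
Let $j\ge1$ and $\kappa_j>1$. There are $G\in\HH^j$ and a $1/p$-H\"older path $x$ for which \eqref{A} fails with every exponent larger than $1/\kappa_j$. If $m\ge2$ and $\kappa_m>1$, the functionals in Theorem \ref{thm:counter} can be chosen in $\HH^m$.
\end{proposition}

\begin{proof}
Use Sections \ref{sec:cycles} and \ref{sec:functional} with $j+1$ in place of $m$ and $\lambda=c=1$. Fill $I_n$ with as many cycles of level $j+1$, site $0$, sign $+1$ and scale $\delta_n$ as will fit. Let $x$ run through these cycles and vanish elsewhere. Let $\Phi^n$ be the functional of the family in $I_n$. By \eqref{Phi1} and \eqref{Phi2}, $G=\sum_n2^{-n}\nabla\Phi^n$ belongs to $\HH^j$, and $\DD G=0$.

The first quarter $[s,t]$ of a cycle in $I_n$ is a closed path. By \eqref{scales} its duration is $\rho_{j+1}^p\asymp\delta_n^{\theta\kappa_j}$. Here $P_j$ has degree one, and \eqref{follow} gives
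$$R^G_{s,t}(x)=G_t(x)-G_s(x)=2^{-n}n_jP_j'\asymp2^{-n}\delta_n^\theta\asymp2^{-n}(t-s)^{1/\kappa_j}.$$
The path $x$ has a linear control. Taking $\delta_n\le2^{-n^2}$ proves the first assertion.

Now let $j=m$. Call the first quarter of each cycle a positive period, and the rest a negative period, adding any unused time in $I_n$ to the last one. Over a whole cycle the increment of $G_t(x)$ is zero. Its increments over the positive periods of $I_n$ add up to a quantity of order $4^{-n}\delta_n^{\theta(1-\kappa_m)}$, which exceeds $n$ if $\delta_n$ is small. So \eqref{periods} holds for $F=G$, and the rest of the proof of Theorem \ref{thm:counter} applies unchanged.
\end{proof}

\begin{remark}
Two narrower questions are not settled here. The first is the case $\kappa_m=1$ for the smaller class in which $F$ itself belongs to $\HH^m$. The second is the threshold when the path is required to be H\"older and the subdivisions are also prescribed, for instance dyadic.
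\end{remark}

\section{Functionals of semimartingales}

Let $X$ be a cadlag semimartingale. Every deterministic sequence of subdivisions has a subsequence along which almost all paths of $X$ have finite quadratic variation \cite{follmer}. We fix such a subsequence $(\pi_n)$. No jump times are added to it.

\begin{proposition}[Pathwise functional It\^o formula for a semimartingale]
There is an event of probability one on which the following holds simultaneously for all $m\ge2$ and $\theta,\beta$ with $1-\beta<\theta(2^{m-1}-1)$, and all $F\in\CC$: the sums $S_n(F,X)$ converge and \eqref{ito} holds. If the process $\nabla F_t(X)$ is adapted, the limit is almost surely the It\^o integral $\int_0^T\nabla F_t(X_{t-})\,dX(t)$.
\end{proposition}

\begin{proof}
By L\'epingle's theorem \cite{lepingle}, almost all paths of $X$ have finite $p$-variation for every $p>2$. The hypothesis is \eqref{condition} at $p=2$. It is a strict inequality, so it also holds for some $p>2$, and Theorem \ref{thm:main} applies to each such path. Left Riemann sums of an adapted cadlag process converge in probability to the It\^o integral of its left limits \cite[Ch.~II, Theorem 21]{protter}. This identifies the limit.
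\end{proof}

\appendix

\section{Two lemmas on cadlag paths}

\begin{lemma}[Approximation by step paths]\label{lem:step}
Let $V$ be a control for $x$ on $[s,t]$, with $s<t$, and let $\delta>0$. There is $y\in D$, equal to $x$ outside $(s,t)$, with $\|y\|\le\|x\|$ and $\|y-x\|\le\delta$, which is a $\delta$-step path for a control $V'$ satisfying $V'(t)-V'(s)=w(s,t)+\delta^p$.
\end{lemma}

\begin{proof}
Put $u_0=s$ and $u_{i+1}=t\wedge\inf\{u>u_i:w(u_i,u)\ge\delta^p\}$. By right continuity, $u_{i+1}>u_i$, and $w(u_i,u_{i+1})\ge\delta^p$ unless $u_{i+1}=t$. So $t$ is reached in finitely many steps. On $[u_i,u_{i+1})$ put $y=x(u_i)$ and $V'(u)=V(u_i)+u-u_i$, and put $V'(t)=V(t)+\delta^p$. On this interval $|x-y|^p\le w(u_i,\cdot)<\delta^p$. The control inequality for $(y,V')$ follows from that for $(x,V)$ at the grid points. Every step of $V'$, including the last, is at least $\delta^p$.
\end{proof}

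The next lemma is essentially contained in \cite{follmer}.

\begin{lemma}[Quadratic sums]\label{lem:quadratic}
Let the scalar path $f$ have finite quadratic variation along $(\pi_n)$, and let $\varphi$ be cadlag. Then $\sum_i\varphi(t^n_i)(\Delta^n_if)^2\to\int_{(0,T]}\varphi(t-)\,d[f](t)$.
\end{lemma}

\begin{proof}
The claim is clear for constant $\varphi$. By uniform approximation it remains to treat $\varphi=1_{[0,u)}$ with $0<u\le T$, that is, to show $\xi^n([0,u))\to\xi([0,u])$. Let $t^n_i<u\le t^n_{i+1}$. The atom of $\xi^n$ at $t^n_i$ has mass tending to $\Delta f(u)^2=\xi(\{u\})$, and $t^n_i\to u$. With this atom removed, $\xi^n$ converges weakly to $\xi-\xi(\{u\})\delta_u$, which does not charge $u$. The remaining mass of $[0,u)$ therefore tends to $\xi([0,u))$. Adding back the atom gives the claim.
\end{proof}

\section{A discrete sewing lemma}\label{app:split}

This is a form of the classical argument of \cite{young,gubinelli} in which the scales are kept separate.

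\begin{lemma}\label{lem:split}
Let $u_0<\dots<u_N$ be a grid and $w(a,b)=V(b)-V(a)$, with $w(u_i,u_{i+1})\ge\delta^p>0$ for all $i$. Let $R_{a,b}$ be defined for grid points $a\le b$, with $R_{a,a}=0$. Suppose that, for a non-decreasing function $\omega$ and all grid points $a\le b\le c$,
$$|R_{u_i,u_{i+1}}|\le\omega(w(u_i,u_{i+1})),\qquad|R_{a,c}-R_{a,b}-R_{b,c}|\le\omega(w(a,c)).$$
Then, with $w=w(u_0,u_N)$,
$$|R_{u_0,u_N}|\le6w\sum_{z\in2^{\mathbb Z},\ \delta^p\le z<2w}\frac{\omega(z)}z.$$
\end{lemma}

\begin{proof}
Let $I=[u_i,u_k]$ with $i<k$, and write $w(I)$ and $R_I$ for the values at its endpoints. Let $j\in[i,k-1]$ be the largest index with $w(u_i,u_j)\le w(I)/2$. The intervals $I'=[u_i,u_j]$ and $I''=[u_{j+1},u_k]$ both have weight at most $w(I)/2$, and
$$|R_I|\le|R_{I'}|+|R_{I''}|+3\,\omega(w(I)).$$
Iterate, starting from $[u_0,u_N]$, until only points remain. Then $|R_{u_0,u_N}|\le3\sum_I\omega(w(I))$, summed over the non-degenerate intervals produced. Two of these intervals are either disjoint, or nested with weights in ratio at least $2$. Those with weight in $(z/2,z]$ are therefore disjoint, and there are at most $2w/z$ of them. All weights lie in $[\delta^p,w]$, which gives the result.
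\end{proof}

\section{A time change adapted to given subdivisions}

\begin{lemma}\label{lem:hide}
Let $(\pi_n)$ be a sequence of subdivisions of $[0,1]$, and write $|y|_n=(\sum_i(\Delta^n_iy)^2)^{1/2}$. Let $f$ be piecewise linear on a compact interval $E\subset[0,1]$ and vanish at its endpoints. Let $N\ge0$ and $\epsilon>0$. There is a non-decreasing piecewise linear map $\chi$ of $E$ onto itself, constant near both endpoints, such that $\chi(\pi_n\cap E)\subset\partial E$ for $n\le N$ and
$$|f\circ\chi|_n\le\epsilon+3\|f\|\qquad\text{for all }n,$$
where $f\circ\chi$ is extended by zero.
\end{lemma}

\begin{proof}
Let $e_0<\dots<e_J$ be the break points of $f$, including the endpoints of $E$. The map $\chi$ will rise linearly from $e_{j-1}$ to $e_j$ on a compact interval $K_j$, and be constant elsewhere. Let $f_j$ be the path on $[0,1]$ which agrees with $f\circ\chi$ up to the end of $K_j$ and is constant afterwards, with $f_0=0$.

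Put $N_0=N$ and let $O_0$ be the interior of $E$. For $j=1,\dots,J$, choose an open interval $O_j\subset O_{j-1}$, lying to the right of $K_{j-1}$ if $j>1$, which contains no point of $\pi_n$ for $n\le N_{j-1}$. Choose $K_j\subset O_j$. This determines the Lipschitz path $f_j$, so we can choose $N_j>N_{j-1}$ with $|f_j|_n\le\epsilon$ for all $n\ge N_j$.

All the $K_j$ lie in $O_1$. This gives the assertions for $n\le N$, where $|f\circ\chi|_n=0$. For $n\ge N_J$ we have $|f\circ\chi|_n=|f_J|_n\le\epsilon$. For $N_{j-1}\le n\le N_j$, write
$$f\circ\chi=f_{j-1}+(f_j-f_{j-1})+(f\circ\chi-f_j).$$
The first term has $|\cdot|_n\le\epsilon$. The second is monotone with total variation at most $2\|f\|$. The third is zero if $j=J$. Otherwise it is constant on each side of $O_{j+1}$, which contains no point of $\pi_n$. It then has at most one non-zero increment along $\pi_n$, of size $|f(e_j)|\le\|f\|$. The triangle inequality concludes the proof.
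\end{proof}

\end{document}
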